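# ON ARTIN'S THEOREM FOR ENVELOPING ALGEBRAS OF REAL LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmüdgen proposed noncommutative versions of Hilbert's 17th problem in which a positive element becomes a sum of hermitian squares after conjugation by a suitable denominator. We decide the two versions that certify positivity, for all enveloping algebras of finite dimensional real Lie algebras: each holds if and only if the Lie algebra is abelian. The remaining version fails whenever there is a compact simple quotient, in particular for $\mathfrak{su}(2)$. All counterexamples are explicit.

## 1. Introduction.

Let $\mathfrak g$ be a finite dimensional real Lie algebra, $G$ its simply connected group, and $U=U(\mathfrak g)$ its complex enveloping algebra, with involution $X^*=-X$ for $X\in\mathfrak g$. The algebra $U$ acts on the space $\mathcal D(\pi)$ of smooth vectors of any unitary representation $\pi$ of $G$. An element $a=a^*$ is *positive* if $\langle a\psi,\psi\rangle\ge0$ for all irreducible $\pi$ and all $\psi\in\mathcal D(\pi)$. We call $c\in U$ a *denominator* for $a$ if
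$$c^*ac=b_1^*b_1+\dots+b_k^*b_k,\qquad b_j\in U.\tag{1.1}$$

For abelian $\mathfrak g$, Artin's solution of Hilbert's 17th problem [Ar] says that $a$ is positive exactly when it has a nonzero denominator. In general (1.1) gives positivity only on the range of $c$, so the denominator has to be restricted. Schmüdgen [Sc2, §4.1] formulated three conditions, each required for every irreducible $\pi$.

1. *Kernel condition* (K): $\ker\pi(c)^*\subset\ker\overline{\pi(a)}$.

2. *Core condition* (C): $\ker\overline{\pi(a)}+c\,\mathcal D(\pi)$ is a core for the closure $\overline{\pi(a)}$.

3. *Weak density* (W): for $\psi\in\mathcal D(\pi)$, the functional $\langle\,\cdot\,\psi,\psi\rangle$ on $U$ is a pointwise limit of a net of finite sums of functionals $\langle\,\cdot\,c\phi,c\phi\rangle$. Here the $\phi$ are smooth vectors of arbitrary irreducible representations.

His first version of Artin's theorem asserts that every positive element has a denominator satisfying (K), and his second version asserts the same with (W). Condition (C) is his substitute for (K) when operators are unbounded. Together with (C) or (W), the identity (1.1) proves that $a$ is positive.

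Hilbert's problem has a positive answer for free algebras, by Helton [He], and for free skew fields, by Volčič [Vo]. Counterexamples in central simple algebras were found by Klep and Unger [KU] and by Savchuk and Schmüdgen [SS].

For enveloping algebras, Schmüdgen [Sc1] obtained sums of squares with denominators when $a-\varepsilon$ is positive for some $\varepsilon>0$ and the principal symbol is positive definite. Nahas [Na] weakened the first hypothesis. Recently Schmitt and Schötz [SSc] proved a real Nullstellensatz in the nilpotent case. Artin's theorem for enveloping algebras is among the open problems of [SS]. We know of no published result deciding one of the three versions above for a nonabelian $\mathfrak g$.

We prove that every nonabelian $\mathfrak g$ has a positive element with no denominator satisfying (C) and none satisfying (W). If $\mathfrak g$ has a compact simple quotient, the version with (K) fails too. For $\mathfrak{su}(2)$, one element of degree four refutes all three versions.

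The argument rests on a multiplicity count. A real polynomial that is a sum of squares vanishes doubly on any hypersurface in which its real zeros are Zariski dense. We prove an analogue in $U$, with null sequences of vectors in place of zeros, and show that it survives any denominator satisfying (C) or (W). We then construct positive elements that violate it. The use of zeros to obstruct sums of squares goes back to Hilbert, and its quantum form, that each summand must annihilate the ground state, appears for instance in [Ha].

Section 2 extracts from (C) and (W) a statement about null sequences. Section 3 proves the algebraic obstruction. Section 4 constructs the counterexamples and ends with the classification.

## 2. Denominators and Null Sequences.

We recall the facts about unitary representations that will be needed. The space $\mathcal D(\pi)$ carries the Fréchet topology defined by the seminorms $\|u\psi\|$, $u\in U$.

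a. The analytic vectors are dense in the Hilbert space [Ne]. A $G$-invariant subspace of $\mathcal D(\pi)$ that is dense in the Hilbert space is dense in $\mathcal D(\pi)$ [Po].

b. The left regular representation is a direct integral $L^2(G)=\int^\oplus\pi_\alpha\,d\alpha$ of irreducible representations [Di]. We fix one such decomposition. If $\psi\in L^2(G)$ is a smooth vector, then for almost all $\alpha$ the component $\psi_\alpha$ is smooth and $(u\psi)_\alpha=u\psi_\alpha$ for $u\in U$. Indeed, this is clear for Gårding vectors, and every smooth vector is a finite sum of these [DM].

In particular, positive elements are positive in $L^2(G)$.

**Example 2.1.** *A denominator that does not certify positivity.*

For $\mathfrak g=\mathfrak{su}(2)$, take the usual generators with
$$[H,E]=2E,\quad[H,F]=-2F,\quad[E,F]=H,\qquad H^*=H,\quad E^*=F.$$
The Casimir element $\Delta=H^2+2EF+2FE$ acts by $n(n+2)$ on the space $\mathcal V_n$ of symmetric tensors in $(\mathbb C^2)^{\otimes n}$.

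Let $b_1,\dots,b_5$ be an orthonormal basis, for an invariant inner product, of the adjoint submodule generated by $E^2$. Then $\sum b_j^*b_j$ is central of degree at most four, vanishes on $\mathcal V_0$ and $\mathcal V_1$, and is strictly positive on $\mathcal V_2$. So it is a positive multiple of $\Delta(\Delta-3)$. Since $\Delta$ is a central sum of squares, it is a denominator for $\Delta-3$. Yet $\Delta-3$ is negative on $\mathcal V_0$.

**Definition 2.2.** Let $a$ be positive. A *null sequence* for $a$ is a sequence of smooth vectors $\psi_n\in L^2(G)$ with $\langle a\psi_n,\psi_n\rangle\to0$. No bound on $\|\psi_n\|$ is imposed. We denote by $N(a)$ the left ideal of all $f\in U$ such that $\langle f\psi_n,\eta\rangle\to0$ for every null sequence and every smooth vector $\eta$.

**Proposition 2.3.** *Let $a$ be positive, let (1.1) hold, and let $f\in U$ satisfy $fc\in\sum_jUb_j$. Assume one of the following:*

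1. *$c$ satisfies (W).*
2. *$c$ satisfies (C), and $\ker\overline{\pi_\alpha(a)}\perp f^*\mathcal D(\pi_\alpha)$ for almost all $\alpha$.*

*Then $f\in N(a)$.*

*Proof.* Write $fc=\sum e_jb_j$ and put $e=\sum e_je_j^*$. It suffices to prove
$$|\langle f\psi,\eta\rangle|^2\le\langle a\psi,\psi\rangle\,\langle e\eta,\eta\rangle\tag{2.1}$$
for all smooth vectors of almost every $\pi_\alpha$. Integration and the Cauchy–Schwarz inequality then give (2.1) in $L^2(G)$. For $\psi=c\phi$ the inequality holds, because
$$\langle fc\phi,\eta\rangle=\sum_j\langle b_j\phi,e_j^*\eta\rangle,\qquad\langle ac\phi,c\phi\rangle=\sum_j\|b_j\phi\|^2.$$

In case 2, approximate $\psi$ in the graph norm by $\nu_n+c\phi_n$, with $\nu_n\in\ker\overline{\pi_\alpha(a)}$. The vector $\nu_n$ contributes neither to the quadratic form of $\overline{\pi_\alpha(a)}$ nor to the pairing with $f^*\eta$. So (2.1) follows in the limit.

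In case 1, let $w\in U$. The inequality
$$|\omega(w^*f)|^2\le\omega(a)\,\omega(w^*ew)$$
holds for $\omega=\langle\,\cdot\,c\phi,c\phi\rangle$. It passes to finite sums by Cauchy–Schwarz, and then to pointwise limits. Thus (2.1) holds in every irreducible $\pi$ whenever $\eta\in U\psi$.

Now let $\psi\ne0$ be analytic, and let $\Lambda$ be a continuous functional on $\mathcal D(\pi)$ that vanishes on $U\psi$. It is a finite sum of functionals $\langle u\,\cdot\,,\zeta\rangle$. Hence $g\mapsto\Lambda(\pi(g)\psi)$ is analytic, and it is zero because all its derivatives at the identity vanish. By irreducibility and fact a, $\Lambda=0$. So $U\psi$ is dense in $\mathcal D(\pi)$, and (2.1) holds for all $\eta$. Finally, analytic vectors are dense in $\mathcal D(\pi)$, again by fact a. ∎

## 3. An Obstruction to Sums of Squares with a Denominator.

Fix a nonzero $X\in\mathfrak g$.

**Definition 3.1.** For $0\ne f\in U$, let $v(f)$ be the exponent of the highest power of $X$ dividing the principal symbol $\sigma(f)\in\mathrm{Sym}(\mathfrak g_{\mathbb C})$. Put $v(0)=\infty$. For a left ideal $I$, put $v(I)=\min_{f\in I}v(f)$.

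We have $v(fg)=v(f)+v(g)$ and $v(f^*)=v(f)$. Both $v$ and the involution extend to the skew field of fractions of $U$.

For a finitely generated torsion $U$-module $M$ with a good filtration, let $\mu(M)$ be the length of the localization of $\mathrm{gr}\,M$ at the prime ideal $(X)$. This number is independent of the good filtration and additive in short exact sequences [HTT, Appendix D]. The local ring at $(X)$ is a discrete valuation ring, so
$$\mu(U/I)=v(I)\qquad\text{for every left ideal }I\ne0.$$

The next lemma is a standard piece of algebraic microlocalization (compare [LO]). We include its short proof.

**Lemma 3.2.** *Let $S=\{s\in U: v(s)=0\}$ and $R=\{s^{-1}u:s\in S,\ u\in U\}$. Then $R$ is a ring stable under the involution, and $v\ge0$ on $R$. If $I\neq0$ is a left ideal of $U$ and $p\in I$ has $v(p)=v(I)$, then $RI=Rp$.*

*Proof.* Let $M$ be a finitely generated torsion module with $\mu(M)=0$. By additivity, the annihilator of any element of $M$ has $v=0$, so it meets $S$.

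Applied to $M=U/Us$ with $s\in S$, this is the left Ore condition for $S$. Since $S^*=S$, the right Ore condition holds too. Hence $R=S^{-1}U=US^{-1}$ is a ring and $R^*=R$. Clearly $v\geq 0$ on $R$.

For the last assertion take $M=I/Up$, which has $\mu(M)=v(p)-v(I)=0$. ∎

We can now prove the analogue of double vanishing.

**Theorem 3.3.** *Let $a=a^*\ne0$ satisfy (1.1), and put*
$$I=Ua+\Big\{f\in U:\ fc\in\sum_jUb_j\Big\}.$$
*Then $2v(I)\le v(a)$.*

*Proof.* If $c=0$, then $I=U$. So assume $c\ne0$. By Lemma 3.2 there are nonzero $p,n\in U$ with
$$RI=Rp,\qquad v(p)=v(I),\qquad Rc+\sum_jRb_j=Rn.$$

Suppose that $fc+\sum e_jb_j=0$, with $f,e_j\in R$. Clearing denominators on the left gives $sf\in I$ for some $s\in S$, so $f\in Rp$. Therefore there is a well defined $R$-linear map
$$\lambda:Rn\longrightarrow R/Rp,\qquad\lambda(c)=1,\quad\lambda(b_j)=0.$$
Let $t\in R$ represent $\lambda(n)$, and put $q=n^{-1}t$ in the skew field. For $x\in Rn$, the element $xq=(xn^{-1})t$ lies in $R$ and represents $\lambda(x)$. Thus
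$$cq=1+gp,\qquad b_jq=h_jp,\qquad g,h_j\in R.$$
Multiplying (1.1) by $q^*$ on the left and by $q$ on the right, we get
$$(1+gp)^*a(1+gp)=p^*\Big(\sum_jh_j^*h_j\Big)p.$$
Since $a\in I$, we can write $a=a'p=p^*a'^*$ with $a'\in R$. Expanding the left side gives
$$a=p^*\Big(\sum_jh_j^*h_j-g^*a'-a'^*g-g^*ag\Big)p.$$
The middle factor is in $R$, so $v(a)\ge2v(p)$. ∎

**Corollary 3.4.** *Let $a_0$ be positive with $0<v(a_0)<\infty$, let $c_0\in U$, and put $a=c_0^*a_0c_0$. Suppose that:*

1. *$fc_0\in N(a)$ implies $v(f)\ge v(a_0)$.*
2. *$\ker\overline{\pi_\alpha(a)}\perp c_0^*\mathcal D(\pi_\alpha)$ for almost all $\alpha$.*

*Then no denominator for $a$ satisfies (C) or (W).*

*Proof.* Suppose that $c$ is such a denominator. Then $c_0c$ is a denominator for $a_0$, with the same $b_j$. Let $I$ be the left ideal that Theorem 3.3 attaches to $a_0$ and $c_0c$.

If $fc_0c\in\sum Ub_j$, then $fc_0\in N(a)$ by Proposition 2.3 and hypothesis 2. Also $a_0c_0\in N(a)$, because
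$$|\langle a_0c_0\psi,\eta\rangle|^2\le\langle a\psi,\psi\rangle\langle a_0\eta,\eta\rangle.$$
Hence $Ic_0\subset N(a)$, and $v(I)\ge v(a_0)$ by hypothesis 1. This contradicts $2v(I)\le v(a_0)$. ∎

## 4. Counterexamples for Nonabelian Lie Algebras.

The examples will lie in the enveloping algebra of a subalgebra $\mathfrak h\ni X$, while denominators range over all of $U$. We first explain how to pass from $\mathfrak g$ to $\mathfrak h$. As usual, $\mathfrak g$ is *compact* if it is the direct sum of an abelian and a compact semisimple Lie algebra.

### *Reduction to a subalgebra.*

**Lemma 4.1.** *If $\mathfrak g$ is not compact, there are an abelian subalgebra $\mathfrak a$ and an element $X\in\mathfrak g$ such that $0\ne[X,\mathfrak a]\subset\mathfrak a$, the elements of $\mathfrak a$ are ad-nilpotent on $\mathfrak g$, and $\exp:\mathfrak a\to G$ is a closed embedding.*

*Proof.* Let $\mathfrak n$ be the nilradical. Its elements are ad-nilpotent, and $\exp:\mathfrak n\to G$ is a closed embedding because $G$ is simply connected [Va, Chapter 3].

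If $\mathfrak n$ is not abelian, take $Y$ in its second center but not in its center, take $X\in\mathfrak n$ with $[X,Y]\ne0$, and let $\mathfrak a=\mathbb RY+\mathbb R[X,Y]$. If $\mathfrak n$ is abelian but not central in $\mathfrak g$, take $\mathfrak a=\mathfrak n$ and any $X$ that does not centralize it.

If $\mathfrak n$ is central, the radical $\mathfrak r$ is nilpotent, since $[\mathfrak g,\mathfrak r]\subset\mathfrak n$. Then $\mathfrak g$ is reductive and not compact, so it contains $\mathfrak{sl}_2(\mathbb R)$. There we take $X$ and $Y\neq0$ with $[X,Y]=Y$, and $\mathfrak a=\mathbb RY$. The map $t\mapsto\mathrm{Ad}(\exp tY)$ is a nonconstant polynomial, hence proper. ∎

A nonabelian $\mathfrak g$ thus falls under one of two cases.

(A) $\mathfrak g$ is not compact. We put $\mathfrak h=\mathbb RX+\mathfrak a$ and
$$O=\{\exp(tX)\exp V:\ |t|<\delta,\ V\in\mathfrak a\},\qquad dh=dt\,dV.$$

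(B) $\mathfrak g$ is compact. We let $O\cong\mathrm{SU}(2)$ be the subgroup attached to a simple root, with Lie algebra $\mathfrak h$ and Haar measure $dh$. We take $X=iH$, in the notation of Example 2.1.

Let $Y_1,\dots,Y_r$ be a basis of a complement of $\mathfrak h$. Every $f\in U$ is uniquely $\sum_\beta Y^\beta f_\beta$ with $f_\beta\in U(\mathfrak h)$, and
$$v(f)\ge\min_\beta v(f_\beta).\tag{4.1}$$

For small $\delta$ and a small ball $B\subset\mathbb R^r$, the map $(h,s)\mapsto h\exp(\sum s_iY_i)$ identifies $O\times B$ with an open subset of $G$. This follows from the closedness of $\exp\mathfrak a$ in case (A), and of $O$ in case (B). In these coordinates $\mathfrak h$ acts only on the first factor, and left Haar measure has the form $dh\,j(s)ds$.

By a *test function* on $O$ or $O\times B$ we mean a smooth function with compact support in the variables $t,s$, which decreases rapidly in $V$ together with all its derivatives. In case (B), all conditions involving $t$ or $V$ are omitted.

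Since $\mathrm{Ad}(h)^{\pm1}$ is polynomial in $V$, the elements of $\mathfrak g$ act on $O\times B$ by vector fields whose coefficients are polynomial in $V$. So test functions are smooth vectors of $L^2(G)$. The matrix $M=(Y_is_j)$ is, up to sign and a change of basis depending on $s$, the matrix of $\mathrm{Ad}(h)^{-1}$ on $\mathfrak g/\mathfrak h$. Thus $M^{-1}$ is polynomial in $V$ as well.

**Lemma 4.2.** *Let $a\in U(\mathfrak h)$ be positive, and let $\sum Y^\beta f_\beta\in N(a)$. If $\psi_n$ are test functions on $O$ with $\langle a\psi_n,\psi_n\rangle\to0$, then $\langle f_\beta\psi_n,\eta\rangle\to0$ for every $\beta$ and every test function $\eta$ on $O$.*

*Proof.* Consider differential operators $P$ on $O\times B$ whose coefficients are smooth and polynomial in $V$. Call $P$ *negligible* if $\langle P(\psi_n\otimes\chi),\zeta\rangle\to0$ for all $\chi\in C_c^\infty(B)$ and all test functions $\zeta$. Negligible operators form a left ideal, stable under right multiplication by the $s_j$. Since $\psi_n\otimes\chi$ is a null sequence, $f=\sum Y^\beta f_\beta$ is negligible.

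Let $k$ be the largest $|\beta|$ that occurs. The $f_\beta$ commute with the $s_j$. So the $k$-fold commutators of $f$ with the $s_j$ are linear combinations of the $f_\beta$ with $|\beta|=k$. Up to nonzero constants, the matrix of coefficients is the $k$-th symmetric power of $M$. Inverting it, we find that these $f_\beta$ are negligible. Subtract the corresponding terms from $f$ and continue by descending induction on $k$. Finally take $\zeta=\eta\otimes\chi$. ∎

### *Noncompact Lie algebras.*

Let $\Gamma=\mathbb R\ltimes\mathfrak a$ be the simply connected group of $\mathfrak h$, with coordinates $(t,V)$. We identify $U(\mathfrak a)$ with the polynomial functions on $\mathfrak a^*$, sending $Y\in\mathfrak a$ to $\xi\mapsto i\xi(Y)$. Put
$$L=iX,\qquad\xi_t=\xi\circ e^{-t\,\mathrm{ad}X},\qquad\dot q(\xi)=\frac d{dt}q(\xi_t)\Big|_{t=0}.$$
Then $[L,q]=-i\dot q$ for $q\in U(\mathfrak a)$. After a Fourier transform in $V$, the regular representation of $\Gamma$ acts on functions of $(t,\xi)$. There $L$ is $-i\partial_t$, and $q$ is multiplication by $q(\xi_t)$.

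Choose $Y\in\mathfrak a$ and $\xi^0\in\mathfrak a^*$ with $\xi^0([X,Y])<0$. For $\kappa>0$ define real polynomials
$$y(\xi)=\kappa\big(\xi(Y)-\xi^0(Y)\big),\qquad z=\dot y.$$
We have $z(\xi^0)>0$. Shrinking $\delta$ and then enlarging $\kappa$, we obtain a ball $\Omega$ around $\xi^0$ on which
$$z(\xi_t)>0\ \text{ for }|t|\le\delta,\qquad y(\xi_{-\delta})<-2,\qquad y(\xi_\delta)>2.\tag{4.2}$$
Now set
$$\rho=\frac{1+y^2}{z},\qquad m=z^4(y^2-3)^4,\qquad T=\rho mL-i\rho\dot m-\tfrac i2\dot\rho m,$$
$$a=4\,T^*T-9\,m^2.\tag{4.3}$$
The coefficients of $T$ are polynomials divisible by $z^2(y^2-3)^3$, so $a\in U(\mathfrak h)$. Since $\sigma(T)=i\sigma(\rho m)X$ has degree 14 and $m$ has degree 12, we have $v(a)=2$.

Fix $\xi$, and let $J$ be a component of $\{t:m(\xi_t)\ne0\}$. On $J$ the function $\tau=\arctan y(\xi_t)$ is strictly monotone, with $\dot\tau=1/\rho$. It omits the values $\pm\pi/3$, so $\tau(J)$ has length at most $2\pi/3$. For a function $\psi$ on $J$, regard $\varphi=|\rho|^{1/2}m\psi$ as a function of $\tau$. Then $\varphi'=i|\rho|^{1/2}T\psi$, and therefore
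$$\int_J\big(4|T\psi|^2-9|m\psi|^2\big)\,dt=\int_{\tau(J)}\big(4|\varphi'|^2-9|\varphi|^2\big)\,d\tau,\tag{4.4}$$
$$a\psi=-m|\rho|^{-1/2}\,(4\varphi''+9\varphi).\tag{4.5}$$

**Lemma 4.3.** *The element (4.3) is positive.*

*Proof.* Fix $\xi$ and let $\psi\in C_c^\infty(\mathbb R)$. On each component $J$, the function $\varphi$ tends to zero at both ends. By Wirtinger's inequality on an interval of length at most $2\pi/3$, the integral (4.4) is nonnegative. Outside the components, $T\psi$ and $m\psi$ vanish. Integrating over $\xi$, we find that $a$ is positive on $C_c^\infty(\Gamma)$.

Consequently $\phi^**(a\phi)$ is positive in the reduced $C^*$-algebra of $\Gamma$ for every $\phi\in C_c^\infty(\Gamma)$. Since $\Gamma$ is solvable, this is also the full $C^*$-algebra [Di]. Letting $\phi$ run through an approximate identity shows that $a$ is positive on the smooth vectors of every unitary representation of $\Gamma$, hence of $G$. ∎

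**Lemma 4.4.** *For almost all $\alpha$, we have $\ker\overline{\pi_\alpha(a)}=0$.*

*Proof.* It suffices to show that $aC_c^\infty(G)$ is dense in $L^2(G)$. A countable total family $a\psi_k$ then has total components for almost all $\alpha$, so the symmetric operator $\pi_\alpha(a)$ has dense range.

Let $\nu\in L^2(G)$ satisfy $a\nu=0$ as a distribution. Consider $\nu(\exp(tX)\exp(V)g)$ for $(t,V)\in\Gamma$ and $g$ in a local section of $G\to\exp\mathfrak a\backslash G$. For fixed $t$, its $L^2$ norm in $(V,g)$ is at most $\|\nu\|$. Take the Fourier transform in $V$. For almost every $(\xi,g)$ we obtain a function $\psi(t)$ with
$$a\psi=0,\qquad\int\frac{|\psi|^2}{1+t^2}\,dt<\infty.$$
We must show that $\psi=0$. We may assume $z(\xi)\ne0$, so the zeros of $m(\xi_t)$ are isolated.

Suppose that $\psi\ne0$ on a component $J$. By (4.5), $\varphi$ is a nonzero combination of $\cos(3\tau/2)$ and $\sin(3\tau/2)$, so its zeros are simple. Moreover,
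$$|\psi|^2=|\varphi|^2\,|z|^{-7}(1+y^2)^{-1}(y^2-3)^{-8}.$$

Assume that $J$ has a finite endpoint $t_0$, and let $k\ge1$ be the order of $y-y(t_0)$ there. Near $t_0$ we have $|\varphi|\ge C|t-t_0|^k$ with $C>0$. If $k\ge2$, then $|\psi|^2\ge C'|t-t_0|^{7-5k}$. If $k=1$, then $y(t_0)^2=3$ and $|\psi|^2\ge C'|t-t_0|^{-6}$. Both bounds contradict local square integrability.

So $J=\mathbb R$. Since $y$ is monotone and omits $\pm\sqrt3$, it is bounded on a half-line $J'$. Hölder's inequality gives
$$\int_{J'}\frac{dt}{(1+t^2)^{1/8}}\le\Big(\int_{J'}\frac{|\varphi|^2|z|^{-7}}{1+t^2}\,dt\Big)^{1/8}\Big(\int_{J'}|\varphi|^{-2/7}|z|\,dt\Big)^{7/8}.$$
The first factor on the right is finite by the bound on $\psi$. The second is finite because $|z|\,dt=(1+y^2)|d\tau|$ and the zeros of $\varphi$ are simple. The left side is infinite, a contradiction. ∎

**Lemma 4.5.** *If $f\in N(a)$, then $v(f)\ge2$.*

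*Proof.* Choose $\varphi_n\in C_c^\infty(-\pi/3,\pi/3)$ converging to $\cos(3\tau/2)$ in the Sobolev space $H^1$, and let $\chi\in C_c^\infty(\Omega)$. By (4.2), the functions
$$\chi(\xi)\,\big(\rho^{-1/2}m^{-1}\varphi_n(\arctan y)\big)(\xi_t)$$
have compact support in
$$\mathcal O=\{(t,\xi):|t|<\delta,\ \xi\in\Omega,\ |y(\xi_t)|<\sqrt3\}.$$
So they are Fourier transforms of test functions $\psi_n$ on $O$. By (4.4), $\langle a\psi_n,\psi_n\rangle\to0$.

Apply Lemma 4.2 to those $\eta$ whose Fourier transforms lie in $C_c^\infty(\mathcal O)$. It follows that every coefficient $f_\beta$ of $f$ annihilates the function
$$u=\rho^{-1/2}m^{-1}\cos\big(\tfrac32\arctan y\big)$$
near $\xi^0$, where $L$ acts on functions by $Lu=-i\dot u$. Also $au=0$, by (4.5).

Let $\mathbb K$ be the field of rational functions on $\mathfrak a^*$. The element $a$ has order two in $L$, so division in the skew polynomial ring $\mathbb K[L]$ gives
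$$f_\beta=ga+k_1L+k_0,\qquad k_0,k_1\in\mathbb K.$$
If $k_1\ne0$, then $\dot u/u$ is rational, and so is $\tan(\frac32\arctan y)$. Restricting to a generic line, we would find that $\tan(3\tau/2)$ is a rational function of $\tan\tau$. This is impossible, since it does not have period $\pi$.

Hence $k_1=0$, and then $k_0=0$. So $qf_\beta\in U(\mathfrak h)a$ for some nonzero $q\in U(\mathfrak a)$. As $X\notin\mathfrak a$, we have $v(q)=0$, whence $v(f_\beta)\ge2$. Now use (4.1). ∎

**Theorem 4.6.** *If $\mathfrak g$ is not compact, the positive element (4.3) has no denominator satisfying (C) or (W).*

*Proof.* By Lemmas 4.3–4.5, Corollary 3.4 applies with $c_0=1$. ∎

**Example 4.7.** For the two dimensional algebra $[X,Y]=-Y$ we have $G=\Gamma$, so $\delta$ need not be small. We can take $\delta=2$, $y=-iY-3$ and $z=y+3$ in (4.3).

### *Compact Lie algebras.*

We are now in case (B). Put
$$a_0=H(H-1),\qquad c_0=9F-16E-12H,\qquad a=c_0^*a_0c_0.\tag{4.6}$$
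Since $H$ has integer spectrum, $a_0$ is positive, and $v(a_0)=2$. This element is modelled on the known example $(N-1)(N-2)$ in the Weyl algebra, with $N$ the number operator ([FS], [SS]).

Conditions (K) and (C) allow a denominator to miss the exact null vectors of $a_0$. The factor $c_0$ turns them into exponentially good approximate ones.

On $\mathcal V_n$, the kernel of $a_0$ is spanned by a unit vector $w_n$ of weight $\epsilon_n\in\{0,1\}$, where $\epsilon_n\equiv n\bmod2$. The element $c_0$ is conjugate to $25F$ by the rotation taking $(1,0)$ to $(\frac35,\frac45)$. Hence
$$c_0\mathcal V_n=k_n^\perp,\qquad k_n=\big(\tfrac35,\tfrac45\big)^{\otimes n}.$$
With $j=\lfloor n/2\rfloor$, the number $\gamma_n=\langle w_n,k_n\rangle$ satisfies
$$0<|\gamma_n|^2=\binom nj\Big(\frac9{25}\Big)^{n-j}\Big(\frac{16}{25}\Big)^j\le\Big(\frac{24}{25}\Big)^n.\tag{4.7}$$

**Theorem 4.8.** *If $\mathfrak g$ is compact and nonabelian, the positive element $a$ of (4.6) has no denominator satisfying (K), (C) or (W).*

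*Proof.* The irreducible representations of $G$ are finite dimensional, so (K) implies (C). We check the two hypotheses of Corollary 3.4.

Since $\gamma_n\ne0$, the range of $c_0$ on $\mathcal V_n$ meets $\ker a_0$ only in zero. Thus $\ker a=\ker c_0$ on every $\mathcal V_n$, and hence in every irreducible representation of $G$. This gives hypothesis 2.

For hypothesis 1, let $f=\sum Y^\beta f_\beta$ satisfy $fc_0\in N(a)$. Embed each $\mathcal V_n$ isometrically and equivariantly in $L^2(\mathrm{SU}(2))$. Put $\theta=0.99$ and $w_n'=w_n-\gamma_nk_n\in k_n^\perp$. Choose $\psi_n\in\mathcal V_n$ with $c_0\psi_n=\theta^{-n}w_n'$. By (4.7),
$$\langle a\psi_n,\psi_n\rangle=\theta^{-2n}|\gamma_n|^2\langle a_0k_n,k_n\rangle\le n(n+1)\,\theta^{-2n}\Big(\frac{24}{25}\Big)^n\longrightarrow0.$$

Fix $\beta$. Take unit vectors $\zeta_n\in\mathcal V_n$ with $\langle f_\beta w_n',\zeta_n\rangle=\|f_\beta w_n'\|$. The function $\eta=\sum\theta^n\zeta_n$ is smooth, so Lemma 4.2, applied to $fc_0$, gives
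$$\|f_\beta w_n'\|=\langle f_\beta c_0\psi_n,\eta\rangle\longrightarrow0.$$
The norm of $f_\beta$ on $\mathcal V_n$ grows at most polynomially. By (4.7) again, $f_\beta w_n\to0$.

Write $f_\beta=\sum_lE_l\,p_l(H,\Delta)$, where the $p_l$ are polynomials, $E_l=E^l$ for $l\ge0$, and $E_l=F^{-l}$ for $l<0$. For large $n$, the finitely many vectors $E_lw_n$ are orthogonal and have norm at least one. Therefore $p_l(\epsilon_n,n(n+2))\to0$. Taking $n$ even and then odd, we get $p_l(0,\cdot)=p_l(1,\cdot)=0$. So $f_\beta\in U(\mathfrak h)a_0$, and $v(f)\ge2$ by (4.1). ∎

### *The classification.*

**Theorem 4.9.** *For a finite dimensional real Lie algebra $\mathfrak g$, the following are equivalent:*

1. *$\mathfrak g$ is abelian.*
2. *Every positive element of $U(\mathfrak g)$ has a denominator satisfying (W).*
3. *Every positive element of $U(\mathfrak g)$ has a denominator satisfying (C).*

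*The corresponding statement with (K) is true if $\mathfrak g$ is abelian and false if $\mathfrak g$ has a compact simple quotient.*

*Proof.* By Theorems 4.6 and 4.8, each of 2 and 3 implies 1.

Let $\mathfrak g$ be abelian. A positive element $a$ is a nonnegative real polynomial on $\mathfrak g^*$, and the irreducible representations are the point evaluations. For $a=0$ take $c=1$. Otherwise Stengle's theorem [St] gives $sa=a^{2k}+s'$, with sums of squares $s\ne0$ and $s'$. Then $c=s$ is a denominator. Its zeros are zeros of $a$, which gives (K) and (C). The set where $c\ne0$ is dense, which gives (W).

Finally, let $\mathfrak k$ be a compact simple quotient of $\mathfrak g$. By Levi's theorem the projection has a section. Through it, the element (4.6) of $U(\mathfrak k)$ becomes a positive element of $U(\mathfrak g)$. A denominator satisfying (K) would project to one in $U(\mathfrak k)$, contrary to Theorem 4.8. ∎

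Two questions are not decided here. One is the version with (K) for nonabelian Lie algebras without a compact simple quotient. The other is whether every positive element has some nonzero denominator, with no further condition. By Example 2.1, such a denominator would not by itself prove positivity.
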